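# Supergravity, the Coulomb Branch and Brane-Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gherghetta and Oz found that brane-worlds built on coincident D4 or D5 branes localize both gravity and gauge fields. We solve the same problem for an arbitrary distribution of D$p$-branes with $3\le p\le6$, working directly in ten dimensions. An unbroken R-symmetry gauge field is always localized for $p\ge4$. For D3-branes it is localized if and only if the distribution has finite logarithmic energy, which gives four-dimensional examples without further compactification. We determine the decay exponents of the Kaluza-Klein corrections to the Newton and Coulomb laws for every distribution, and give a necessary and sufficient condition for a mass gap.

## 1 Introduction

A D$p$-brane throat cut off at finite radius describes a super Yang-Mills theory coupled to gravity [1–3]. Its isometries give gauge fields, which may or may not be bound to the cutoff brane together with the graviton. For coincident D3-branes they are not bound, because their coupling runs logarithmically to zero [4].

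Gherghetta and Oz [1] showed that they are bound for coincident D4 and D5 branes. For D4-branes they found relative corrections $r^{-4}$ and $r^{-2}$ to the Newton and Coulomb laws. For D5-branes the corrections are exponentially small. A four-dimensional world required an additional circle or torus. Related results on these throats appear in [5].

Coincident branes are one point of the Coulomb branch. Away from it, earlier work has treated special distributions, mainly two stacks [6] and the ellipsoidal family described by gauged supergravity [7]. The closest results are due to Brandhuber and Sfetsos. They computed Newton's law for D3-branes on a disc and on a three-sphere [8]. For the ellipsoidal family they also found the gauge kinetic functions, and showed that vectors and gravitons have the same spectrum [9]. Hoyos showed that certain semicircle distributions behave like higher-dimensional theories in the infrared [10].

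Here the distribution is an arbitrary probability measure $\mu$ of compact support. There is then no consistent truncation or separation of variables to rely on. The answers depend on the energies

$$
W_\beta=\int d\mu(z)\int_0^R\left[\frac{\mu(B(z,\epsilon))}{\epsilon^{5-p}}\right]^\beta \epsilon\,d\epsilon ,\tag{1}
$$

where $B(z,\epsilon)$ is a ball and $R$ is the cutoff. Such energies are familiar in potential theory [11]. In linearized supergravity we prove the following.

1. Gravity is always localized. An unbroken R-symmetry gauge field is localized if and only if $W_1<\infty$.
2. The relative corrections to the Newton and Coulomb laws have decay exponents $2\alpha-2$ and $2\alpha-4$, where
$$
\alpha=\frac{7-p-D_\alpha}{5-p-D_\alpha}\tag{2}
$$
and $D_q$ is the Rényi dimension of $\mu$ of order $q$. The power laws of [1] are the case $D_q=0$.
3. The graviton spectrum has a gap if and only if $\mu(B(z,\epsilon))\le C\epsilon^{5-p}$ for all small balls.

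As in [1], Newton's law refers to spin-two exchange.

Section 2 derives the stress-energy tensor and current correlators. Section 3 obtains the two force laws and the localization criteria. Section 4 discusses their range of validity, and the appendix proves the estimates on Green's functions.

## 2 D$p$-branes

### 2.1 The dual supergravity description

Let $n=9-p$ and $y\in\mathbb R^n$. The string-frame background is

$$
ds^2=H^{-1/2}dx_\parallel^2+H^{1/2}dy^2,\qquad e^\phi=H^{(3-p)/4},\qquad C=H^{-1}dx^0\wedge\dots\wedge dx^p .\tag{3}
$$

Let $G_1,G_2,G_3$ be the radial fundamental solutions of $-\nabla^2$, $(-\nabla^2)^2$ and $(-\nabla^2)^3$. Then $H=G_1*\nu$, with $\nu=Q\mu$ and $Q=2\kappa^2\tau_pN$. Here $\tau_p$ is the brane tension and $1/2\kappa^2$ multiplies the ten-dimensional action, so that

$$
\frac{Q^2}{2\kappa^2}=(2\pi)^{7-2p}\alpha'^{\,3-p}N^2 .\tag{4}
$$

We keep one copy of the ball $B=\{|y|<R\}$ and take $\mu$ to be supported in $|y|\le r_0\le R/2$. The boundary conditions are as follows.

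- At $|y|=R$, the pull-backs of the metric and of the magnetic Ramond-Ramond potential have Kaluza-Klein form. They are built from a $(p+1)$-dimensional metric and gauge field.
- The non-derivative surface terms are fixed by requiring that constant values of these fields, which are pure gauge, cost no action. We add no kinetic terms on the surface.
- At the D-branes we require finite action and impose the field equations weakly.

For coincident branes with $p\le5$ this reproduces the model of [1].

Write $\langle f,g\rangle_H=\int_BHfg$, and let $\|\cdot\|$ denote the unweighted $L^2(B)$ norm. Let $\mathsf L=-H^{-1}\nabla^2$ be the Dirichlet operator on $L^2(B,H)$ defined by the form $\|\nabla f\|^2$. With $s=k^2$ the squared Euclidean momentum, set

$$
\mathsf T=(\mathsf L+s)^{-1},\qquad V=\int_BH,\qquad S(s)=\langle1,\mathsf T1\rangle_H=\int\frac{d\sigma(m^2)}{s+m^2}.\tag{5}
$$

The positive measure $\sigma$ has total mass $V$ and no atom at zero. As $s\to0$, the function $\mathsf T1$ increases to the solution $u$ of $-\nabla^2u=H$ that vanishes on $\partial B$.

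We call a function of the form $c+\int d\tau(m^2)/(s+m^2)$, with $c\ge0$ and $\tau\ge0$, a Stieltjes function. If $\varphi\ne0$ is such a function, then so is $1/(s\varphi)$ [12].

### 2.2 Stress-energy tensor correlators

A transverse traceless graviton with profile $f(y)$ obeys the minimally coupled scalar equation [13], which here reads $\nabla^2f=sHf$. The solution with $f=1$ on $\partial B$ is $f=1-s\mathsf T1$. Up to normalization, the two-point function is its on-shell action,

$$
\Pi_T(s)=\int_B\left(|\nabla f|^2+sHf^2\right)=sV-s^2S(s)=s\int\frac{m^2\,d\sigma}{s+m^2}.\tag{6}
$$

The propagator on the brane-world is therefore a Stieltjes function:

$$
\frac1{\Pi_T}=\frac1{Vs}+\mathcal G(s),\qquad 
\mathcal G=\frac{S}{V(V-sS)}=\int\frac{d\rho_N(m^2)}{s+m^2}.\tag{7}
$$

There is no constant term. Indeed, $1$ is not in the form domain of $\mathsf L$, so $\Pi_T\to\infty$ at large $s$.

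### 2.3 Current-current correlators

**The quadratic action.** We go to the rest frame of a vector mode polarized along $x^1$, so that all fields depend only on $t$ and $y$. We perturb (3) by

$$
dx^1\to dx^1+J\ \ \text{in the metric},\qquad 
C\to C+(b_2+dt\wedge b_1)\wedge dx^2\wedge\dots\wedge dx^p ,
$$

where $J,b_1,b_2$ are forms on $\mathbb R^n$. A $dt$ component of $J$ has been gauged away.

This ansatz closes at linear order. The other components of the metric, the dilaton and $C$ transform differently under worldvolume rotations and reflections. The only possible source for the other forms is $F_4\wedge F_4$ at $p=4$, and it vanishes because it has too many transverse legs. For $p=3$ the five-form is $dC+*dC$, and it obeys the equations of the ordinary action for $C$. The worldvolume actions of the D-branes do not depend on $J$ or $b_i$.

Kaluza-Klein reduction along $x^1$, with $e^{-2\phi}\sqrt{-g}=H^{1/2}$, gives the Lagrangian density

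$$
\tfrac12|\dot J|^2-\tfrac12H^{-1}|dJ|^2+\tfrac12H\,|X-H^{-1}dJ|^2-\tfrac12|Y|^2 ,\tag{8}
$$

where $X=\dot b_2-d(b_1-J/H)$ and $Y=db_2$. All norms are flat, and we have suppressed the factor $1/2\kappa^2$.

To pass to the magnetic potential we add $\gamma\cdot(\dot Y-dX)$, where $\gamma$ is a three-form, and treat $X$ and $Y$ as independent. Let $\delta$ be the adjoint of $d$, and define

$$
\Psi=(J,\gamma),\qquad \mathcal D\Psi=dJ+\delta\gamma,\qquad \mathcal D^\dagger\chi=(\delta\chi,d\chi),\qquad \mathcal D\mathcal D^\dagger=-\nabla^2 ,
$$

where $\chi$ is a two-form. Eliminating $X=H^{-1}\mathcal D\Psi$ and $Y=-\dot\gamma$ leaves

$$
\tfrac12|\dot\Psi|^2-\tfrac12H^{-1}|\mathcal D\Psi|^2 .\tag{9}
$$

The fluctuation of the magnetic potential is $\pm(*_y\gamma)\wedge dx^1$.

**The Kaluza-Klein ansatz.** An unbroken R-symmetry is a rotation that fixes every brane. Take $K=y^1dy^2-y^2dy^1$, with $K=0$ on the support of $\mu$. Put $\omega=dK$, so that $|\omega|^2=4$.

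Define $\Phi=G_2*\nu$ and $\Psi_0=\mathcal D^\dagger(\omega\Phi)$. Since $\nabla G_2=-\frac12yG_1$,

$$
\Psi_0=(HK,\ d\Phi\wedge\omega),\qquad \mathcal D\Psi_0=H\omega,\qquad |\Psi_0|^2=4|\nabla\Phi|^2 .\tag{10}
$$

Thus $a\Psi_0$ is the Kaluza-Klein ansatz for a gauge field of amplitude $a$. It includes the flux component that is known to be needed for the correct coupling [14].

The pull-backs to $\partial B$ are exactly the boundary values that appear in Green's formula,

$$
b_\Psi(\chi)=\int_B(\mathcal D\Psi\cdot\chi-\Psi\cdot\mathcal D^\dagger\chi).
$$

The boundary condition is therefore $b_\Psi=a\,b_{\Psi_0}$. For $a=1$ the two-point function is

$$
\Pi_J(s)=\min_\Psi\int_B\left(s|\Psi|^2+H^{-1}|\mathcal D\Psi|^2\right)-4V .\tag{11}
$$

The last term is the surface term that makes a constant $a$ cost no action.

**The solution.** Let $\Theta(\chi)=\langle\omega,\chi\rangle_H-b_{\Psi_0}(\chi)=\int_B\Psi_0\cdot\mathcal D^\dagger\chi$. Define

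$$
Z(s)=\max_\chi\left[\,2\Theta(\chi)-\|\mathcal D^\dagger\chi\|^2-s\langle\chi,\chi\rangle_H\right],\tag{12}
$$

with no boundary condition on $\chi$. By the spectral theorem, $Z$ is a Stieltjes function.

Let $\chi$ be the maximizer and put $\Psi=\mathcal D^\dagger\chi$. Variations of compact support give $\mathcal D\Psi=H(\omega-s\chi)$, and general variations then give $b_\Psi=b_{\Psi_0}$. It follows that $s\Psi+\mathcal D^\dagger(H^{-1}\mathcal D\Psi)=0$, so $\Psi$ is the minimizer in (11). Varying $\chi$ along $\omega$ gives $\langle\omega,\chi\rangle_H=0$. Substituting in (11), we find

$$
\Pi_J=s\|\mathcal D^\dagger\chi\|^2+s^2\langle\chi,\chi\rangle_H=sZ(s).\tag{13}
$$

**Coincident branes.** In this case the maximizer is $\chi=\omega\,(1/s-Vf/\Pi_T)$, and $Z=4V^2\mathcal G$. The field $\Psi$ equals $\Psi_0$ times a radial profile $A\propto|y|^{n-3}f'$. This profile obeys $A''+3A'/|y|=sHA$, which is the gauge field equation of [1].

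## 3 Brane-worlds

### 3.1 Newton's law

The pole in (7) gives the gravitational coupling,

$$
\frac1{16\pi G_N}=\frac V{2\kappa^2}=N\tau_p\left[\frac{R^2}{2(7-p)}-\frac{\int|z|^2d\mu}{2(9-p)}\right].\tag{14}
$$

In $p$ spatial dimensions, the static potential of a mode of mass $m$ is the massless potential multiplied by $\mathcal Y(mr)$. Here $\mathcal Y(\xi)\propto\xi^{p/2-1}K_{p/2-1}(\xi)$, normalized by $\mathcal Y(0)=1$. The spin-two potential is then the Newtonian one multiplied by $1+\Delta_N$, with

$$
\Delta_N(r)=\frac{(p-1)^2}{p(p-2)}\,V\int \mathcal Y(mr)\,d\rho_N .\tag{15}
$$

The prefactor is the ratio of the massive and massless polarization sums. It equals $4/3$ in four dimensions [15].

The function $\mathcal Y$ is positive, decreasing and exponentially small at infinity. Hence the moment $\int_1^\infty\Delta_N\,r^{2\beta-1}dr$ converges exactly when $\int_{m<1}m^{-2\beta}d\rho_N$ does. Appendix B shows that $\rho_N$ may be replaced by $\sigma$ in this condition, and appendix A shows that the condition on $\sigma$ is $W_\beta<\infty$. Thus, **for every $\mu$ and every $\beta>0$,**

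$$
\int_1^\infty\Delta_N(r)\,r^{2\beta-1}dr<\infty\iff W_\beta<\infty .\tag{16}
$$

The decay exponent of a function $\Delta$ is the supremum of those $\theta$ for which $\Delta=O(r^{-\theta})$. Since $\Delta_N$ is monotone, (16) shows that its exponent is $2\sup\{\beta:W_\beta<\infty\}$.

To evaluate this, recall the lower Rényi dimensions

$$
D_q=\liminf_{\epsilon\to0}\frac{\log\int\mu(B(z,\epsilon))^{q-1}d\mu(z)}{(q-1)\log\epsilon},\qquad q>1 .
$$

By (1), $W_\beta$ is finite if $\beta(5-p-D_{1+\beta})<2$, and infinite if the inequality is reversed. The function $D_q$ is non-increasing. It is also continuous, because $(q-1)D_q$ is concave. The threshold is therefore $\beta=\alpha-1$, where $\alpha>1$ is the unique solution of (2). If there is no solution, $\alpha=\infty$. **The decay exponent of $\Delta_N$ is $2\alpha-2$.**

A similar fixed-point rule, for a different quantity, governs the high-energy eigenvalue counting of Kreĭn-Feller operators [16].

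### 3.2 Coulomb's law

By (13), the low-energy gauge coupling is $1/g^2=Z(0)/2\kappa^2$. We claim that

$$
\frac1{g^2}=\frac{4}{2\kappa^2}\int_B|\nabla\Phi|^2 ,\tag{17}
$$

where both sides may be infinite.

The trial form $\chi=\omega\mathsf T1$ in (12) gives $Z\ge4S$. Moreover $S(0)=\|\nabla u\|^2$, and $\Phi-u$ is harmonic and smooth up to the boundary. So $Z(0)$ is infinite whenever the right side of (17) is. If the right side is finite, (12) becomes

$$
Z=\|\Psi_0\|^2-\min_\chi\left[\|\mathcal D^\dagger(\chi-\omega\Phi)\|^2+s\langle\chi,\chi\rangle_H\right].
$$

Taking $\chi=\omega\min(\Phi,c)$ with $c$ large shows that the minimum tends to zero with $s$. This proves (17).

The integral in (17) equals $\iint e(z,z')\,d\nu\,d\nu$, where

$$
e(z,z')=\int_B\nabla G_2(y-z)\cdot\nabla G_2(y-z')\,dy .
$$

Applying $(-\nabla^2)^2$ in either argument gives $G_1(z-z')$. The difference $e-G_3(z-z')$ is thus biharmonic in each argument, and hence smooth on $B\times B$. By rotation invariance it has no linear term at the origin.

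**D3-branes.** Here $G_2=1/(16\pi^3|y|^2)$. The spherical mean of $|y-z|^{-2}$ is $r_>^{-2}-r_<^2/3r_>^4$, where $r_>$ and $r_<$ are the larger and smaller of $|y|$ and $|z|$. This gives

$$
64\pi^3e(z,0)=\log\frac{R}{|z|}-\frac14+\frac{|z|^2}{3R^2}.
$$

Using (4), we obtain

$$
\frac1{g^2}=\frac{N^2}{8\pi^2}\left[\iint\log\frac R{|z-z'|}\,d\mu\,d\mu-\frac14+O(r_0^2/R^2)\right].\tag{18}
$$

**D4-branes.** Here $G_3=-|y|/64\pi^2$ and $e(0,0)=R/96\pi^2$. Let $\Lambda=R/2\pi\alpha'$, and let $m_W=|z-z'|/2\pi\alpha'$ be the W-boson mass. Then

$$
\frac1{g^2}=N^2\left[\frac{\Lambda}{24\pi^2}\left(1+O(r_0^2/R^2)\right)-\frac1{16\pi^2}\iint m_W\,d\mu\,d\mu\right].\tag{19}
$$

**D$p$-branes.** For general $p$, the $G_3$ term contributes

$$
N^2\,\frac{\Gamma\!\left(\frac{3-p}2\right)}{(4\pi)^{(p+1)/2}}\iint m_W^{\,p-3}\,d\mu\,d\mu \tag{20}
$$

to $1/g^2$, with the pole replaced by a logarithm for odd $p$.

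This provides an independent check of (9) and (10). Each of the $N^2$ components of the adjoint multiplet contains one complex scalar of charge $1$ and the equivalent of four Weyl fermions of charge $\frac12$. Their one-loop coefficient is $\frac13+\frac23\cdot4\cdot\frac14=1$. Equation (20) is therefore exactly the one-loop vacuum polarization summed over the W multiplets, including the numerical factor.

**The corrections.** When $g\ne0$, the propagator is

$$
\frac1{\Pi_J}=\frac1{Z(0)s}+\int\frac{d\rho_C(m^2)}{s+m^2}
$$

up to a contact term. The Coulomb potential is multiplied by $1+\Delta_C$, where $\Delta_C=Z(0)\int\mathcal Y(mr)\,d\rho_C$. Appendices A and B now give, **for every $\beta>1$,**

$$
\int_1^\infty\Delta_C(r)\,r^{2\beta-3}dr<\infty\iff W_\beta<\infty .\tag{21}
$$

**The decay exponent of $\Delta_C$ is $2\alpha-4$.**

**D3-branes on a segment.** Let $d\mu=\varrho(z)dz$ on a line, with $\varrho$ bounded and piecewise continuous. The unbroken group is $SO(5)$, and (18) is finite. Define a length $\ell$ by $\ell^2=(Q/4\pi^3)\int\varrho^3dz$. Appendix D gives the leading corrections with their coefficients:

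$$
\Delta_N\sim\frac{8\pi}3\,\frac{G_NN^2\ell^2}{r^4},\qquad 
\Delta_C\sim\frac1{12}\,\frac{g^2N^2\ell^2}{r^2}.\tag{22}
$$

These are laws in four dimensions, and no worldvolume direction has been compactified.

### 3.3 Graviton and gauge field localization

A field is localized when its propagator on the brane-world has a massless pole.

**Graviton.** Since $V$ is finite, the pole in (7) is present for every $\mu$.

This includes $p=6$, where the opposite conclusion was reached in [1]. The Hankel-function solution used there behaves as $1/|y|$ at the D6-branes and so has infinite action.

By appendix C, **the graviton continuum is separated from the zero mode by a gap if and only if**

$$
\sup_{z,\ \epsilon\le R}\ \frac{\mu(B(z,\epsilon))}{\epsilon^{5-p}}<\infty .\tag{23}
$$

When (23) holds, the gauge field is gapped as well, and both corrections are exponentially small. The condition is automatic for $p=5,6$.

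**Gauge fields.** The pole is present exactly when $Z(0)<\infty$. By section 3.2 this is equivalent to $S(0)<\infty$, and by appendix A to $W_1<\infty$. For $p\ge4$ the condition always holds. For $p=3$, $W_1$ is the logarithmic energy of $\mu$. **A D3-brane world therefore localizes its unbroken R-symmetry gauge fields if and only if**

$$
\iint\log\frac R{|z-z'|}\,d\mu(z)\,d\mu(z')<\infty .\tag{24}
$$

Table 1 lists examples. A measure is called $D$-regular if $\mu(B(z,\epsilon))$ is comparable to $\epsilon^D$ on its support. Self-similar Cantor sets in a plane realize every $0<D<2$. Hence every Newton exponent greater than $2$ occurs in a four-dimensional world with a localized $SO(4)$ gauge field.

| $p$ | distribution | gauge field localized | exponent of $\Delta_N$ | exponent of $\Delta_C$ |
|---|---|---|---|---|
| 3 | finitely many stacks | no | $2$ | – |
| 3 | $D$-regular in a plane, $0<D<2$ | yes | $\frac4{2-D}$ | $\frac{2D}{2-D}$ |
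| 3 | segment, arcsine density | yes | $10/3$ | $4/3$ |
| 3 | segment, bounded density | yes | $4$ | $2$ |
| 3 | disc, bounded density | yes | gap | gap |
| 4 | $D$-regular on a line, $0\le D<1$ | yes | $\frac4{1-D}$ | $\frac{2+2D}{1-D}$ |
| 4 | segment, bounded density | yes | gap | gap |
| 5, 6 | any | yes | gap | gap |

*Table 1. Localization and long-distance corrections. The gauge field columns apply when a rotation is unbroken. For the arcsine density $D_q=\min\big(1,\frac q{2q-2}\big)$, so that $\alpha=8/3$.*

## 4 Discussion

The D4 and D5 results of [1] are two cases of a rule that holds on the whole Coulomb branch. At low energy, D$p$-branes spread over a set of dimension $D$ scale like branes of dimension $p+D$. For integer $D$ this is what T-duality and the examples of [7–10] suggest. Equation (2) shows that for a general distribution the relevant dimension is the Rényi dimension of order $\alpha$. The arcsine example shows that it can be smaller than the dimension of the support.

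Coincident D3-branes are the marginal case, and spreading them over any regular set of positive dimension localizes the unbroken gauge fields. The mechanism uses only the fields and couplings of type IIB supergravity. In field theory terms, the charged multiplets become massive and stop screening the charge.

The results have three limitations.

- They hold in classical supergravity. They apply at distances for which the regions of large curvature or coupling near the D-branes are not probed. At finite $N$ the measure is atomic, and (24) diverges through its $N$ diagonal terms. These represent the massless Cartan multiplets, whose running is suppressed by $1/N$ relative to (18). For $p=6$ there is no decoupled field theory [3].
- As in [1], the cutoff brane is specified by boundary conditions. We have not constructed it in string theory.
- We have not computed scalar exchange, which depends on how the cutoff brane and the moduli are stabilized.

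## Appendix: Green's functions in the multi-centre geometry

Constants $c$ and $C$ are positive and independent of $s$ and of dyadic indices.

### A. The moments of $\sigma$

We show that $\int m^{-2\beta}d\sigma<\infty$ if and only if $W_\beta<\infty$.

**Step 1: reduction to $u$.** The semigroup $e^{-t\mathsf L}$ preserves positivity and satisfies $e^{-t\mathsf L}1\le1$. At each point $y$, the function $e^{-t(\mathsf L+s)}1$ therefore decreases in $t$ and is the tail of a probability distribution. Its moment of order $\theta$ is $\varphi_\theta=\Gamma(\theta+1)\mathsf T^\theta1$. This is the usual relation between heat content and exit times [17]. By Hölder's inequality, $\varphi_\theta^{1/\theta}$ increases with $\theta$.

Let $\beta\ge1$. We have at once $\int H(\mathsf T1)^\beta\le\Gamma(\beta+1)\langle1,\mathsf T^\beta1\rangle_H$.

For the reverse bound, note that $\mathsf T$ has a positive symmetric kernel. Hence $\langle g,\mathsf Tg\rangle_H\le\langle g^2,\mathsf T1\rangle_H\le\int Hug^2$. Taking $g=\mathsf T^{(\beta-1)/2}1$ gives

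$$
\langle1,\mathsf T^\beta1\rangle_H\le C\int Hu\,\varphi_\beta^{1-1/\beta}\le C\Big(\int Hu^\beta\Big)^{1/\beta}\langle1,\mathsf T^\beta1\rangle_H^{1-1/\beta}.
$$

The left side is finite for $s>0$, so we may divide and then let $s\to0$. The result is

$$
c\int_BHu^\beta\le\int\frac{d\sigma}{m^{2\beta}}\le C\int_BHu^\beta .\tag{25}
$$

For $\beta<1$ the upper bound in (25) follows from $\varphi_\beta\le u^\beta$. This bound suffices, because $W_\beta$ is always finite when $\beta<1$ and $p\ge3$.

**Step 2: dyadic decomposition.** This step follows the pattern of Wolff's inequality [11]. Put $\epsilon_j=2^{2-j}R$ and $\nu_j(y)=\nu(B(y,\epsilon_j))$. On $B$,

$$
c\sum_{j\ge0}\nu_j\epsilon_j^{2-n}\le H\le C\sum_{j\ge0}\nu_j\epsilon_j^{2-n},\qquad u\le C\sum_{j\ge0}\nu_j\epsilon_j^{4-n}.
$$

The last bound follows from $\int_BG_1(y-y')G_1(y'-z)\,dy'\le C\int_{|y-z|}^{4R}\epsilon^{3-n}d\epsilon$.

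We also have $u\ge c\,\nu_j\epsilon_j^{4-n}$ for each large $j$. Indeed, if $\nu_j(y)\ne0$, then on $B(y,\epsilon_j)$ we have $H\ge c\,\nu_j(y)\epsilon_j^{2-n}$, and the Dirichlet Green's function is at least $c\,\epsilon_j^{2-n}$.

Define

$$
w_j=\epsilon_j^{2+(4-n)\beta}\int\nu_j^\beta\,d\nu,\qquad I_{ij}=\epsilon_i^{(4-n)\beta}\epsilon_j^{2-n}\int_{\mathbb R^n}\nu_i^\beta\nu_j\,dy .
$$

Then $W_\beta<\infty$ if and only if $\sum w_j<\infty$. By Fubini's theorem, $\int\nu_i^\beta\nu_j\,dy=\int d\nu(z)\int_{B(z,\epsilon_j)}\nu_i^\beta\,dy$. Comparing nested balls gives

$$
I_{jj}\ge c\,w_{j+1},\qquad I_{ij}\le C\,4^{i-j}w_{i-1}\quad(j\ge i).
$$

For $j<i$, Hölder's inequality gives

$$
I_{ij}\le2^{-2\beta(i-j)/(1+\beta)}\,I_{jj}^{1/(1+\beta)}I_{ii}^{\beta/(1+\beta)} .
$$

The lower bounds on $H$ and $u$ imply $\int Hu^\beta\ge c\sum_{j\ \rm large}I_{jj}$.

For the upper bound we use $(\sum_ix_i)^\beta\le C\sum_i2^{\vartheta|i-j|}x_i^\beta$, which holds for any $\vartheta>0$. Choosing $\vartheta<2\beta/(1+\beta)$, we get

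$$
\int Hu^\beta\le C\sum_{i,j}2^{\vartheta|i-j|}I_{ij}\le C\sum_j w_j .
$$

Together with (25), this proves the claim.

### B. From $\sigma$ to the propagators

Suppose that $S(0)<\infty$. Let $\varphi$ be any of the functions $V^2\mathcal G$, $Z/4$ and $-Z(0)^2/4Z$. We show that, for $j\ge1$ and $s\to0$,

$$
\varphi^{(j)}=(1+o(1))\,S^{(j)}+O(P_j),\tag{26}
$$

where $P_j$ is a polynomial in $|S'|,\dots,|S^{(j-1)}|$ and $P_1=1$. For $V^2\mathcal G$ this is the chain rule applied to (7). The third case follows from the second in the same way. It remains to treat $Z$.

**Step 1: harmonic forms.** Let $\mathcal B$ be the space of two-forms in $L^2(B,H)$ with harmonic components. On $\mathcal B$ the weighted and unweighted norms are equivalent. Let $\Sigma(s)$ be the compression of $\mathsf T$ to $\mathcal B$. We claim that for $s\le1$

$$
\|\Sigma^{(j)}\|\le C|S^{(j)}| .\tag{27}
$$

Call a family of functions *regular* if it is bounded in $L^2(B,H)$ and uniformly bounded on a neighbourhood of the support of $\mu$. The components of the unit ball of $\mathcal B$ form a regular family.

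Put $N_k(g)=\langle g,\mathsf T^kg\rangle_H$. For regular $g$ write $|g|\le C+g'$, where $g'\ge0$ vanishes near the support. Positivity gives $N_k(g)\le2C^2N_k(1)+2N_k(g')$.

Now $\mathsf Tg'$ is bounded above by the Dirichlet potential of $Hg'$, which is harmonic near the support. So $\mathsf Tg'$ is again regular, uniformly in $s$. Hence $N_1(g')$ is bounded, and $N_k(g')=N_{k-2}(\mathsf Tg')$ for $k\ge2$. Induction gives

$$
N_k(g)\le C\sum_{l\le k}N_l(1)\le C'N_k(1).
$$

The case $k=j+1$ is (27).

**Step 2: the boundary operator.** Let $\mathsf N\ge0$ be the operator on $\mathcal B$ defined by the form $\|\mathcal D^\dagger\eta\|^2$. Zero is an isolated point of its spectrum.

To see this, use the Poincaré inequality for forms on a ball. It provides $\chi_1$ and $\chi_2$, with norms at most $C\|\mathcal D^\dagger\eta\|$, such that

$$
d\chi_1=d\eta,\qquad\delta\chi_1=0,\qquad\delta\chi_2=\delta\eta,\qquad d\chi_2=0 .
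$$

Then $\eta-\chi_1-\chi_2$ lies in the kernel of $\mathsf N$, so $\eta$ is within $C\|\mathcal D^\dagger\eta\|$ of that kernel. It follows that $\mathsf P_s=s(\mathsf N+s)^{-1}$ is analytic at $s=0$.

**Step 3: the function $Z$.** In (12) write $\chi=\chi_0+\eta$, where $\chi_0$ vanishes on $\partial B$ and $\eta\in\mathcal B$. The forms $\mathcal D^\dagger\chi_0$ and $\mathcal D^\dagger\eta$ are orthogonal. Put $\eta_*=\omega(\Phi-u)$. Maximizing over $\chi_0$ gives

$$
Z=\max_\eta\Big[\langle\omega-s\eta,\Sigma(\omega-s\eta)\rangle_H-s\langle\eta,\eta\rangle_H+\|\mathcal D^\dagger\eta_*\|^2-\|\mathcal D^\dagger(\eta-\eta_*)\|^2\Big].
$$

The maximizer solves

$$
(1-s\mathsf P_s\Sigma)\,\eta=\eta_*-\mathsf P_s(\eta_*+\Sigma\omega),
$$

and it satisfies $\mathsf N(\eta-\eta_*)=-s[\eta+\Sigma(\omega-s\eta)]$. For small $s$ and bounded $\Sigma$, both $\eta$ and the maximum are therefore analytic functions of the pair $(s,\Sigma)$, with bounded derivatives.

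By stationarity, the first variation of the maximum with respect to $\Sigma$ comes only from its explicit appearance. The chain rule and (27) then give

$$
Z^{(j)}=\langle\omega-s\eta,\Sigma^{(j)}(\omega-s\eta)\rangle_H+O(P_j)=4S^{(j)}(1+O(s))+O(P_j).
$$

This proves (26).

**Step 4: the moments.** For a Stieltjes function $\varphi$ with measure $\tau$, and $j=\lfloor\beta\rfloor$, integrating over $s$ first shows that

$$
\int_0^1s^{j-\beta}|\varphi^{(j)}|\,ds<\infty\iff\int_{m<1}\frac{d\tau}{m^{2\beta}}<\infty .\tag{28}
$$

The same holds for $\varphi=1/Z$ and $\beta\ge1$, with $d\tau=m^2d\rho_C$.

Let $\beta\ge1$, and suppose the left side of (28) is finite for one of $S$, $\mathcal G$ and $1/Z$. Then the derivatives of that function of order below $j$ are bounded. Also $S(0)<\infty$, because $\mathcal G\ge S/V^2$ and because we consider $1/Z$ only when $g\ne0$.

Applying (26) successively at orders $1,\dots,j-1$ shows that $P_j$ is bounded. Applying it at order $j$ shows that the left side of (28) is finite for all three functions.

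For $\beta<1$ it is enough to note that $V^2\mathcal G/S\to1$. With appendix A, this proves (16) and (21).

### C. The mass gap

By (7), $\mathcal G$ is analytic at $s=0$ if and only if $S$ is. So $\rho_N$ has a gap if and only if $\sigma$ does. For bounded $g$, positivity gives

$$
\langle g,e^{-t\mathsf L}g\rangle_H\le\|g\|_\infty^2\langle1,e^{-t\mathsf L}1\rangle_H .
$$

Hence a gap in $\sigma$ is equivalent to a gap in $\mathsf L$, that is, to the inequality

$$
\int_BHf^2\le C\|\nabla f\|^2\qquad\text{for }f=0\text{ on }\partial B.\tag{29}
$$

If (29) holds, a bump function of radius $2\epsilon$ centred at $z$ gives $\epsilon^2\nu(B(z,\epsilon))\le C\epsilon^{n-2}$. This is (23).

For the converse we use the Fefferman-Phong inequality [18]. Let $n\ge3$, $1<q\le n/2$ and $v\ge0$. If $\epsilon^2(\operatorname{avg}v^q)^{1/q}$ is bounded over all balls of all radii $\epsilon$, then $\int vf^2\le C\int|\nabla f|^2$ for compactly supported $f$.

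Take $v=H1_B$ and $q=5/4$, which is less than $n/(n-2)$. For $\epsilon\le R$, Minkowski's inequality and (23) give

$$
\Big(\operatorname{avg}_{B(y,\epsilon)}H^q\Big)^{1/q}\le C\int_\epsilon^\infty\nu(B(y,\epsilon'))\,\epsilon'^{\,1-n}d\epsilon'\le C\epsilon^{-2}.
$$

Larger balls cause no difficulty, since $q\le n/2$. This proves (29).

When (29) holds, $\Sigma$ is analytic at $s=0$. By appendix B so is $1/Z$, and hence $\rho_C$ has a gap.

### D. D3-branes on a segment

Write $y=(z,y_\perp)$ with $y_\perp\in\mathbb R^5$. Near a point of continuity of $\varrho$ we have $H\sim h(z)/|y_\perp|^3$, where $h=Q\varrho/8\pi^2$. Everywhere, $H\le h_{\max}/|y_\perp|^3$.

By the time-change formula [19], $(e^{-t\mathsf L}1)(y)$ is the probability that $\zeta>t$. Here $\zeta$ is the integral of $H$ along a Brownian path generated by $\nabla^2$, started at $y$ and stopped at $\partial B$.

Put $|y_\perp|=\xi/t$ and rescale the path by $t$. As $t\to\infty$, dominated convergence shows that $\zeta/t$ tends in law to the corresponding integral for the weight $h(z)/|y_\perp|^3$ on $\mathbb R^5$.

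For that weight, the survival probability at time $t'$ is $P(3,h/|y_\perp|t')$, where $P$ is the regularized lower incomplete gamma function. One checks this by substitution in the heat equation. The same expression with $h_{\max}$ provides an integrable bound, so

$$
t^2\int e^{-tm^2}d\sigma\ \longrightarrow\ \frac{8\pi^2}3\int dz\,h\int_0^\infty\xi\,P(3,h/\xi)\,d\xi=\frac{2\pi^2}3\int h^3dz\equiv C_0 .
$$

By (4), $C_0/2\kappa^2=N^2\ell^2/96$.

It follows that $S''\sim C_0/s$ and $S'=O(\log s)$. Equation (26) then gives

$$
\mathcal G''\sim\frac{C_0}{V^2s},\qquad (1/Z)''\sim-\frac{4C_0}{Z(0)^2s}.
$$

Karamata's Tauberian theorem for Stieltjes transforms [20] converts these into

$$
\rho_N([0,m^2])\sim\frac{C_0m^4}{2V^2},\qquad \rho_C([0,m^2])\sim\frac{4C_0m^2}{Z(0)^2}.
$$

For $p=3$ we have $\mathcal Y(\xi)=e^{-\xi}$. Therefore $\Delta_N\sim16C_0/(Vr^4)$ and $\Delta_C\sim8C_0/(Z(0)r^2)$, which is (22).

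## References

1. T. Gherghetta and Y. Oz, hep-th/0106255.
2. L. Randall and R. Sundrum, hep-th/9906064.
3. N. Itzhaki, J. Maldacena, J. Sonnenschein and S. Yankielowicz, hep-th/9802042.
4. A. Pomarol, hep-ph/9911294; N. Kaloper, E. Silverstein and L. Susskind, hep-th/0006192; N. Arkani-Hamed, M. Porrati and L. Randall, hep-th/0012148.
5. M. Cvetič, H. Lü and C. N. Pope, hep-th/0007209; I. Kanitscheider, K. Skenderis and M. Taylor, arXiv:0807.3324.
6. M. S. Costa, hep-th/0003289.
7. P. Kraus, F. Larsen and S. P. Trivedi, hep-th/9811120; D. Z. Freedman, S. S. Gubser, K. Pilch and N. P. Warner, hep-th/9906194.
8. A. Brandhuber and K. Sfetsos, hep-th/9908116.
9. A. Brandhuber and K. Sfetsos, hep-th/0010048.
10. C. Hoyos, arXiv:1010.4438.
11. L. I. Hedberg and T. H. Wolff, Ann. Inst. Fourier 33 (1983) 161.
12. R. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, De Gruyter, chapter 7.
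13. C. Csáki, J. Erlich, T. Hollowood and Y. Shirman, hep-th/0001033; C. Bachas and J. Estes, arXiv:1103.2800.
14. E. Barnes, E. Gorbatov, K. Intriligator and J. Wright, hep-th/0507146.
15. J. Garriga and T. Tanaka, hep-th/9911055.
16. M. Kesseböhmer and A. Niemann, arXiv:2106.08862 and arXiv:2202.05247.
17. P. McDonald and R. Meyers, J. Funct. Anal. 200 (2003) 150.
18. C. Fefferman, Bull. Amer. Math. Soc. 9 (1983) 129; F. Chiarenza and M. Frasca, Proc. Amer. Math. Soc. 108 (1990) 407.
19. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, De Gruyter, section 6.2.
20. N. Bingham, C. Goldie and J. Teugels, *Regular Variation*, Cambridge University Press, section 1.7.
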